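\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}

\title[The Calder\'on problem with critical and supercritical drift]{The fractional Calder\'on problem with critical and supercritical drift}
\author{Claude}
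\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a drift $b$ and a potential $c$ from partial exterior measurements for $\fl+b\cdot\nabla+c$ in the full range $0<s<1$. Earlier uniqueness theorems require $s>\frac12$ and fractional differentiability of the drift. We prove uniqueness for bounded measurable coefficients if $s\geq\frac12$, and for bounded continuous coefficients if $s<\frac12$, with no smallness or eigenvalue condition. The threshold is \emph{sharp}. For $s<\frac12$ and $n\geq2$ we construct bounded drifts which differ on most of the domain, for which the exterior problem is uniquely solvable in $C^1$, and which have the same full Dirichlet-to-Neumann map. The critical case $s=\frac12$ rests on an entropy inequality for invariant measures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the determination of a drift $b$ and a potential $c$ in a fractional Schr\"odinger equation from measurements made outside a bounded domain. Ceki\'c, Lin and R\"uland \cite{CLR20} proved that both are uniquely determined if $\frac12<s<1$, $b\in W^{1-s,\infty}$ and $c\in L^\infty$. It is natural to ask whether this holds for \emph{all} $s\in(0,1)$ and \emph{all} bounded coefficients. We show that in dimensions $n\geq2$ it does if and only if $s\geq\frac12$, and that for $s<\frac12$ continuity of the coefficients restores uniqueness (see Theorems \ref{thm:unique} and \ref{thm:counter}).

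\medskip

\textbf{The local problem.} For $-\Delta+b\cdot\nabla+c$, boundary measurements cannot detect a conjugation by $e^\varphi$ with $\varphi\in C_c^\infty(\Omega)$. Uniqueness therefore holds at best up to a gauge, as in Nakamura-Sun-Uhlmann \cite{NSU95}. Conjugation does not preserve the form of the fractional equation, and the result of \cite{CLR20} shows that no other obstruction takes its place when $s>\frac12$.

\medskip

\textbf{The nonlocal problem.} Let $\Omega\subset\R^n$, $n\geq1$, be a bounded Lipschitz domain. Put $\Omega_e=\R^n\setminus\overline\Omega$ and $d(x)=\dist(x,\R^n\setminus\Omega)$. For $f\in C_c^\infty(\Omega_e)$ we consider
\begin{equation}\label{eq:main}
\begin{split}
L_{b,c}u:=(\fl+b\cdot\nabla+c)u&=0\quad\text{in }\Omega,\\
u&=f\quad\text{in }\Omega_e.
\end{split}
\end{equation}
All functions are real valued. The drift term is of lower order if $s>\frac12$. It has the order of $\fl$ in the \emph{critical} case $s=\frac12$, and it is the leading term in the \emph{supercritical} case $s<\frac12$. We call $(b,c)$ \emph{admissible} if
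\[
(b,c)\in L^\infty(\Omega)^{n+1}\ \text{ for } s\geq\tfrac12,\qquad
(b,c)\in (L^\infty(\Omega)\cap C(\Omega))^{n+1}\ \text{ for } s<\tfrac12 .
\]

A \emph{classical solution} is a function $u\in C(\R^n)\cap C^1(\Omega)$ which satisfies \eqref{eq:main} in the sense of distributions. For $s\leq\frac12$ one cannot count on their existence, and the usual $H^s$ theory is not available. By a \emph{solution} we therefore mean a limit of solutions of equations with smooth coefficients (Definition \ref{defi:sol}). These are analogues of the ``good solutions'' of nondivergence form equations \cite{CEF93}. For $s>\frac12$ they are exactly the classical solutions (Proposition \ref{prop:classical}). The Dirichlet-to-Neumann (DN) map is defined as the set valued map
\[
\Lambda_{b,c}f=\{\fl u|_{\Omega_e}:\ u\text{ is a solution of \eqref{eq:main}}\}.
\]
These sets are nonempty under the eigenvalue condition
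\begin{equation}\label{eq:eig}
u=0\text{ is the only solution of \eqref{eq:main} with }f=0,
\end{equation}
which holds for instance if $c\geq0$ (Lemma \ref{lem:eig}).

\subsection{The main results}

Our first result covers every $s\in(0,1)$.

\begin{thm}[Global uniqueness]\label{thm:unique}
Let $n\geq1$ and $0<s<1$, let $(b_1,c_1)$ and $(b_2,c_2)$ be admissible, and let $W_1,W_2\subset\Omega_e$ be nonempty open sets. Assume one of the following.
\begin{itemize}
\item[(a)] $\Lambda_{b_1,c_1}f|_{W_2}=\Lambda_{b_2,c_2}f|_{W_2}$ for every $f\in C_c^\infty(W_1)$.
\item[(b)] The pair $(b_1,c_1)$ satisfies \eqref{eq:eig}, and for every $f\in C_c^\infty(W_1)$ the two sets in {\rm(a)} have an element in common.
\item[(c)] We have $|b_1|+|b_2|\leq Cd^{1-2s}$ (no restriction if $s\geq\frac12$), and for every $f\in C_c^\infty(W_1)$ the two problems have classical solutions $u_1,u_2$ with $\fl u_1=\fl u_2$ in $W_2$.
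\end{itemize}
Then $b_1=b_2$ and $c_1=c_2$ almost everywhere in $\Omega$.
\end{thm}

Version (a) needs no eigenvalue condition. Version (b) says that, should the direct problem have several solutions, it does not matter which one is measured. Version (c) makes no reference to our notion of solution. The next result shows that it becomes false for $s<\frac12$ if one of the drifts is allowed to be discontinuous.

\begin{thm}[Non-uniqueness]\label{thm:counter}
Let $n\geq2$, $0<s<\frac12$ and $\eps>0$. There are a compact set $E\subset\Omega$ with $|\Omega\setminus E|<\eps$, and a function $\beta\in\bigcap_{0<\alpha<1-2s}C_c^\alpha(\Omega)$ with $|\beta|\leq\eps$, with the following property. For $\gamma\in L^\infty(\Omega)$ let
\[
b_\gamma=(\beta+\gamma 1_E)\,e_1 .
\]
Then, for every $f\in C_c^\infty(\Omega_e)$, problem \eqref{eq:main} with $b=b_\gamma$ and $c=0$ has exactly one classical solution, and this solution does not depend on $\gamma$.
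\end{thm}

The positive result relies on uniform approximation by solutions.

\begin{thm}[Runge approximation]\label{thm:runge}
Let $0<s<1$, let $(b,c)$ be admissible and let $W\subset\Omega_e$ be nonempty and open. Every $\phi\in C_c^\infty(\Omega)$ is a limit in $L^\infty(\Omega)$ of solutions of \eqref{eq:main} with exterior data in $C_c^\infty(W)$.
\end{thm}

For measurable coefficients we need to know that a bounded source on a set of small measure has a small effect. When $s=\frac12$ and the drift is large, this cannot be seen by perturbation, because $\|b\|_{L^\infty}$ is scale invariant. We deduce it from the following inequality on $\T^n=\R^n/\Z^n$.

\begin{thm}[Entropy inequality]\label{thm:entropy}
Let $b\in C^\infty(\T^n)^n$, and let $m>0$ be a smooth solution of $(-\Delta)^{1/2}m=\dv(bm)$ with $\int_{\T^n}m=1$. Then
\[
\int_{\T^n}m\log m\,dx\leq\frac n2\int_{\T^n}|b|^2m\,dx .
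\]
\end{thm}

We now compare these statements with earlier work. The fractional Calder\'on problem goes back to Ghosh-Salo-Uhlmann \cite{GSU20}, where $b=0$. In that case one can also treat singular potentials \cite{RS20}, a single exterior datum \cite{GRSU20} and a single observation point \cite{HL26}.

The results closest to ours are \cite[Theorem 1.1]{CLR20} and its extension by Covi-M\"onkk\"onen-Railo-Uhlmann \cite{CMRU22} to local perturbations of order \emph{strictly less} than $2s$. In \cite{CMRU22} the borderline order $2s$ is explicitly left aside, and a drift has to be a multiplier from $H^{s-1}$ to $H^{-s}$. This admits some unbounded coefficients, which we do not treat, but it excludes general bounded drifts. Later results on closed manifolds \cite{CC25} and for sums of fractional Laplacians \cite{WLF26} also assume that the drift is of lower order and has additional regularity. See \cite{LWFR26} for a magnetic variant.

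Theorem \ref{thm:unique} contains \cite[Theorem 1.1]{CLR20} (Remark \ref{rmk:CLR}). To our knowledge, it is the first uniqueness result for \eqref{eq:main} with an unknown drift and $s\leq\frac12$, and the first for arbitrary bounded drifts for any $s\in(0,1)$. For the direct problem we refer to \cite{CMP20} (critical continuous drifts), to \cite{EP16,ZZ18} (supercritical drifts), and to \cite{TTW74} for non-uniqueness of the associated process with supercritical H\"older drifts.

\begin{rmk}
We leave three questions open. We do not prove that the direct problem has at most one solution for rough coefficients and $s\leq\frac12$; Theorem \ref{thm:unique} does not require this. For $s<\frac12$, we do not decide whether the potential has to be continuous, nor whether a counterexample exists for $n=1$.
\end{rmk}

\subsection{Outline of the article}
Section \ref{sec:direct} treats the direct problem. In Section \ref{sec:entropy} we prove Theorem \ref{thm:entropy} and use it to build barriers. Theorems \ref{thm:runge} and \ref{thm:unique} are proved in Sections \ref{sec:runge} and \ref{sec:unique}, and the counterexample is constructed in Section \ref{sec:counter}. The Appendix compares our solutions with classical ones.

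\section{The exterior value problem}\label{sec:direct}

\subsection{Preliminaries}
We write $\|\cdot\|$ for the norm of $L^\infty(\Omega)$, and $\widetilde H^s(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. We set
\[
\D=\{v\in C(\R^n)\cap C^\infty(\Omega):\ v=0\text{ outside }\Omega\},\qquad Kf=-\fl f|_{\overline\Omega}.
\]
For $f\in C_c^\infty(\Omega_e)$ we have $Kf\in C^\infty(\overline\Omega)$, and the substitution $u=f+v$ turns \eqref{eq:main} into $L_{b,c}v=Kf$.

Recall that
\[
\fl w(x)=\mathrm{p.v.}\int_{\R^n}(w(x)-w(y))\,\Gamma(x-y)\,dy,\qquad \Gamma(z)=C_{n,s}|z|^{-n-2s}.
\]
At a global maximum of $w$ the integrand is nonnegative and $\nabla w$ vanishes. Hence the maximum principle holds for any drift. Since $\Omega$ is Lipschitz, there is $a_0>0$ with
\begin{equation}\label{eq:kill}
\int_{\Omega_e}\Gamma(x-y)\,dy\geq a_0\,d(x)^{-2s},\qquad x\in\Omega .
\end{equation}
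In particular, for smooth $b$ and smooth $c\geq0$,
\begin{equation}\label{eq:mp}
\|v\|\leq C(\Omega,s)\,\|L_{b,c}v\|,\qquad v\in\D .
\end{equation}

We use three known facts about the fractional Laplacian.
\begin{itemize}
\item[(F1)] If $w\in H^r(\R^n)$ for some $r\in\R$ and $w=\fl w=0$ in a nonempty open set, then $w=0$ \cite[Theorem 1.2]{GSU20}.
\item[(F2)] If $v\in\widetilde H^s(\Omega)$ and $|\fl v|\leq C(1+|v|)$ in $\Omega$, then $v$ is bounded. Moreover $\|v\|_{C^\kappa(\R^n)}\leq C\|\fl v\|$, with $\kappa>0$ and this last constant depending only on $\Omega$ and $s$. See \cite[Chapter 2]{FR24} and \cite{LZLH18}.
\item[(F3)] For $0<\alpha<2s$ (see \cite[Section 2]{ROS14}),
\[
\|w\|_{C^\alpha(B_{1/2})}\leq C\big(\|w\|_{L^\infty(B_2)}+\|(1+|x|)^{-n-2s}w\|_{L^1(\R^n)}+\|\fl w\|_{L^\infty(B_2)}\big).
\]
\end{itemize}

\subsection{Smooth coefficients}
The first two lemmas are standard (compare \cite{EP16}). We include the arguments since we need all values of $s$ and some control of the constants.

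\begin{lem}\label{lem:interior}
Let $b,c$ be smooth in $B_1$, let $w\in L^2(\R^n)+L^\infty(\R^n)$, and suppose that $L_{b,c}w$ is smooth in $B_1$. Then $w$ is smooth in $B_1$. There are $\ell$ and $C$, depending only on $n$ and $s$, such that
\[
|\nabla w(0)|\leq C\big(1+\|b\|_{C^\ell(B_1)}+\|c\|_{C^\ell(B_1)}\big)^C\big(\|w\|_{L^\infty(\R^n)}+\|L_{b,c}w\|_{C^\ell(B_1)}\big).
\]
\end{lem}

\begin{proof}
Write $L=L_{b,c}$. After passing to a smaller ball we may assume that $b,c\in C_c^\infty(\R^n)$. As $b$ is real and $[\langle D\rangle^t,b\cdot\nabla]$ has order $t$, we have $|(b\cdot\nabla g,g)_{H^t}|\leq C\|g\|_{H^t}^2$. Pairing $Lg$ with $g$ in $H^t$ gives
\[
\|g\|_{H^{t+s}}\leq C(\|Lg\|_{H^{t-s}}+\|g\|_{H^t}),\qquad g\in C_c^\infty(\R^n).
\]
By Friedrichs' commutator lemma this extends to all compactly supported $g$ for which the right hand side is finite. We apply it to $g=\eta w$ with a cut-off $\eta$. The commutator $[L,\eta]$ has order at most $\max\{0,2s-1\}\leq s$, and the values of $w$ away from $\supp\eta$ contribute a smooth term. Thus $w\in H^t_{loc}$ implies $w\in H^{t+s}_{loc}$. Starting from $t=0$, we reach $C^1$ in finitely many steps. In each step the constant is polynomial in the bounds for finitely many derivatives of $b$ and $c$.
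\end{proof}

\begin{lem}\label{lem:solve}
Let $b\in C_c^\infty(\Omega)^n$ and $c\in C^\infty(\overline\Omega)$. Let $Q$ be a bounded finite rank operator on $L^2(\Omega)$ with range in $C^\infty(\overline\Omega)$. If $L_{b,c}+Q$ is injective on $\D$, then for each $h\in C^\infty(\Omega)\cap L^\infty(\Omega)$ the equation $(L_{b,c}+Q)v=h$ has a solution in $\D\cap\widetilde H^s(\Omega)$.
\end{lem}

\begin{proof}
A distributional solution $v\in\widetilde H^s(\Omega)$ of such an equation is smooth in $\Omega$ by Lemma \ref{lem:interior}. Then $b\cdot\nabla v$ is bounded, so $v\in\D$ by (F2).

For large $\lambda$ we have $((L_{b,c}+\lambda)g,g)_{L^2}\geq\|g\|_{H^s}^2$ on $C_c^\infty(\Omega)$. Lions' version of the Lax-Milgram lemma gives, for each $h\in L^2(\Omega)$, a solution $v=Rh\in\widetilde H^s(\Omega)$ of $(L_{b,c}+\lambda)v=h$ with $\|v\|_{H^s}\leq\|h\|_{L^2}$. It is unique by the first paragraph and \eqref{eq:mp}. So $R$ is linear and compact on $L^2(\Omega)$, and the Fredholm alternative for $I+R(Q-\lambda)$ proves the claim.
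\end{proof}

Since $\Gamma$ is not integrable, for each $\mu>0$ we can fix an even function $J_\mu\in C_c^\infty(\R^n)$ with $0\leq J_\mu\leq\Gamma$ and $\int J_\mu=\mu$. The next lemma replaces compactness, which may fail for $s<\frac12$. Evaluating the kernel at an extremum in this way is familiar from \cite{Sil06}.

\begin{lem}\label{lem:J}
Consider smooth coefficients with $|c|\leq M$ and $|c^k|\leq M$.
\begin{itemize}
\item[(a)] For $v\in\D$ we have $(\mu-M)\|v\|\leq\|L_{b,c}v+J_\mu*v\|$.
\item[(b)] If $v_k\in\D$, $v_k\wto v$ in $L^\infty$ and $\|L_{b^k,c^k}v_k\|$ is bounded, then $\|v_k\|\to\|v\|$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $v(x)=\|v\|>0$ at some $x\in\Omega$. There $\nabla v=0$ and $\fl v\geq\mu v-J_\mu*v$, which gives (a). In (b), $J_\mu*v_k\to J_\mu*v$ uniformly. Hence $(\mu-M)\limsup\|v_k\|\leq C+\mu\|v\|$ with $C$ independent of $\mu$. Now let $\mu\to\infty$ and use the weak-$*$ lower semicontinuity of the norm.
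\end{proof}

\subsection{Rough coefficients}

\begin{defi}\label{defi:sol}
Let $(b,c)$ be admissible. An \emph{approximation} of $L_{b,c}$ is a sequence $L^k=L_{b^k,c^k}$ with $(b^k,c^k)\in C_c^\infty(\Omega)^{n+1}$ and
\[
|b^k|\leq\|b\|,\qquad -\|c_-\|\leq c^k\leq\|c_+\|,
\]
such that $(b^k,c^k)\to(b,c)$ in $L^1(\Omega)$ if $s\geq\frac12$, and locally uniformly in $\Omega$ if $s<\frac12$. A function $u=f+v$ is a \emph{solution} of \eqref{eq:main} if there are an approximation $L^k$ and functions $v_k\in\D$ with
\[
v_k\wto v\ \text{ in }L^\infty(\R^n),\qquad \|L^kv_k-Kf\|\to0 .
\]
\end{defi}

Approximations are obtained by cutting off and mollifying. We call a sequence $r_k$ \emph{negligible} in an open set $U$ (by default $U=\Omega$) if it is bounded in $L^\infty(U)$ and
\[
r_k\to0\ \text{ in }L^1(U)\ \text{ for }s\geq\tfrac12,\qquad r_k\to0\ \text{ in }L^\infty(U)\ \text{ for }s<\tfrac12 .
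\]
For example, $(L^k-L_{b,c})\phi$ is negligible for each $\phi\in C_c^\infty(\Omega)$.

\begin{lem}\label{lem:eig}
Condition \eqref{eq:eig} holds if $c\geq0$. Under \eqref{eq:eig}, every approximation satisfies $\|w\|\leq C\|L^kw\|$ for all $w\in\D$ and all large $k$, and \eqref{eq:main} has a solution for every $f$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:mp}. If the estimate fails, then along a subsequence there are $w_k\in\D$ with $\|w_k\|=1$, $\|L^kw_k\|\to0$ and $w_k\wto w$. Then $w$ is a solution with $f=0$, and $\|w\|=1$ by Lemma \ref{lem:J}(b). This contradicts \eqref{eq:eig}. Given the estimate, Lemma \ref{lem:solve} yields uniformly bounded $v_k\in\D$ with $L^kv_k=Kf$, and we take a weak-$*$ limit point.
\end{proof}

\begin{lem}\label{lem:diag}
Let $u_j$ be solutions of \eqref{eq:main} with exterior data $f_j$, and let $\phi\in C_c^\infty(\Omega)$. There are an approximation $L^j$ of $L_{b,c}$ and functions $w_j\in\D$ such that
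\[
\|L^jw_j-Kf_j\|\to0,\qquad \|w_j-\phi\|-\|u_j-\phi\|\to0 .
\]
\end{lem}

\begin{proof}
If $(v_{j,k})_k$ is a sequence defining $u_j$, then $\|v_{j,k}-\phi\|\to\|u_j-\phi\|$ by Lemma \ref{lem:J}(b). The convergence of coefficients in Definition \ref{defi:sol} is metrizable, and their bounds do not depend on $j$. So we can take a diagonal sequence.
\end{proof}

The following result is proved in the Appendix. Among our theorems it is used only for Theorem \ref{thm:unique}(c).

\begin{prop}\label{prop:classical}
Let $(b,c)$ be admissible.
\begin{itemize}
\item[(a)] Assume $|b|\leq Cd^{1-2s}$. Then every classical solution is a solution. If classical solutions exist for all $f\in C_c^\infty(W)$, with $W\subset\Omega_e$ nonempty and open, then \eqref{eq:eig} holds.
\item[(b)] If $s>\frac12$, every solution is classical and belongs to $H^s(\R^n)$.
\end{itemize}
\end{prop}

\begin{rmk}\label{rmk:CLR}
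Under the assumptions of \cite[Theorem 1.1]{CLR20}, part (b) shows that our solutions are weak solutions in the sense of that paper. The eigenvalue condition imposed there thus implies \eqref{eq:eig}. By Lemma \ref{lem:eig}, the two notions of solution, and hence the two DN maps, coincide.
\end{rmk}

\section{The entropy inequality}\label{sec:entropy}

For second order operators, the regularity of an invariant measure is controlled by $\int|b|^2m$, see \cite{BR95}. In the critical case we argue with the harmonic extension of $m$. The equation gives one transversal derivative of it, and an integration by parts then controls the full gradient. This step is modelled on square function estimates such as those of \cite{KP01}.

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Let $M$ and $N$ be the Poisson extensions of $m$ and $bm$ to $\T^n\times[0,\infty)$, with variables $(x,y)$, and put $V=N/M$. Then $M>0$, $|V|\leq\|b\|_{L^\infty}$ and
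\[
\p_yM=-(-\Delta_x)^{1/2}M=-\dv_xN .
\]
Below, integrals are over $x\in\T^n$ for fixed $y$, and $\nabla=(\nabla_x,\p_y)$. Define
\[
H(y)=\int M\log M,\qquad \Phi(y)=\int M|V|^2 .
\]
We compute $H''$ in two ways. Since $M$ is harmonic,
\[
H''=\int\frac{(\p_yM)^2}{M}-\int\Delta_xM\,\log M=\int\frac{|\nabla M|^2}{M}.
\]
On the other hand, $H'=-\int\dv_xN\,\log M=\int V\cdot\nabla_xM$. Differentiating and integrating by parts in $x$, we get
\[
H''=\int\big(\p_yV\cdot\nabla_xM-\dv_xV\,\p_yM\big)\leq\Big(\int\frac{|\nabla M|^2}{M}\Big)^{1/2}\Big(n\int M|\nabla V|^2\Big)^{1/2}.
\]
Together these give $H''\leq n\int M|\nabla V|^2$.

As $M$ and $N$ are harmonic, $\Delta(|N|^2/M)=2M|\nabla V|^2$. So $\Phi''=2\int M|\nabla V|^2$, and $\frac n2\Phi-H$ is convex on $[0,\infty)$. Being bounded, it is nonincreasing. Since $\Phi\geq0$ and $H(y)\to0$ as $y\to\infty$, we conclude that $H(0)\leq\frac n2\Phi(0)$.
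\end{proof}

\begin{lem}\label{lem:inv}
Let $s\geq\frac12$, $b\in C^\infty(\T^n)^n$ and $A=\fl+b\cdot\nabla$. Then $A+1$ is invertible on $C^\infty(\T^n)$, and there is a smooth $m>0$ with
\[
A^*m=0,\qquad\int m=1,\qquad \int m\log m\leq C(n,s,\|b\|_{L^\infty}).
\]
\end{lem}

\begin{proof}
The operators $\fl+tb\cdot\nabla$, $0\leq t\leq1$, are elliptic of order $2s$; for $s=\frac12$ the principal symbol is $|\xi|+itb\cdot\xi$. Hence $A$ and $A+1$ have index zero. By the maximum principle, $A+1$ is injective and the kernel of $A$ consists of the constants.

So the kernel of $A^*$ is spanned by one smooth function $m$, and the range of $A$ is $m^\perp$. This range contains no strictly positive function, since $A\psi\leq0$ at a minimum of $\psi$. Thus $m$ does not change sign, and we normalize $\int m=1$. At a zero of $m$ we would have $\fl m<0=\dv(bm)$, so $m>0$.

For $s=\frac12$ the bound follows from Theorem \ref{thm:entropy}. For $s>\frac12$ we write $m=1+(-\Delta)^{-s}\dv(bm)$. The kernel of $\nabla(-\Delta)^{-s}$ is $O(|x|^{2s-1-n})$, so it lies in $L^p(\T^n)$ for some $p>1$. Therefore $\|m\|_{L^p}\leq1+C\|b\|_{L^\infty}$.
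\end{proof}

\begin{prop}[Barriers]\label{prop:barrier}
Let $0<s<1$, let $U$ be a bounded open set with $|\p U|=0$, and let $b^k\in C^\infty(\R^n)^n$ be uniformly bounded. Let $r_k\in C(U)$ be negligible in $U$. Then there are $\eps_k\to0$ and $\psi_k\in C^\infty(\R^n)$ with
\[
0\leq\psi_k\leq\eps_k\ \text{ in }\R^n,\qquad (\fl+b^k\cdot\nabla)\psi_k\geq|r_k|-\eps_k\ \text{ in }U .
\]
\end{prop}

\begin{proof}
For $s<\frac12$ take $\psi_k=0$. Let $s\geq\frac12$. After a dilation and a translation, $\overline U\subset(0,1)^n$. Modifying $b^k$ outside $\overline U$, we may assume that it is periodic. Choose uniformly bounded smooth periodic functions $h_k\geq0$ with $h_k\geq|r_k|$ in $U$ and $\int_{\T^n}h_k\to0$. Let $\psi_k\geq0$ be the periodic solution of
\[
(\fl+b^k\cdot\nabla+1)\psi_k=h_k .
\]
It suffices to show that $\max\psi_k\to0$.

Let $m_k$ be given by Lemma \ref{lem:inv}. These functions are uniformly integrable by the entropy bound, so
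\[
\min\psi_k\leq\int\psi_km_k=\int h_km_k\to0 .
\]
At a minimum point of $\psi_k$ we have
\[
C^{-1}\int(\psi_k-\min\psi_k)\leq-\fl\psi_k=\min\psi_k-h_k\leq\min\psi_k .
\]
Hence $\int\psi_k\to0$. At a maximum point, $\mu\psi_k-J_\mu*\psi_k\leq\fl\psi_k\leq h_k\leq C$. Thus $\limsup_k\max\psi_k\leq C/\mu$ for every $\mu>0$.
\end{proof}

\section{Approximation property}\label{sec:runge}

In this section $(b,c)$ is admissible, $L=L_{b,c}$, and $W\subset\Omega_e$ is nonempty and open. We start from the fact that
\begin{equation}\label{eq:dense}
\{Kf:\ f\in C_c^\infty(W)\}\ \text{ is dense in }C(\overline\Omega),
\end{equation}
which is a form of the approximation results of \cite{DSV17,GSU20}. Indeed, a measure $\nu$ on $\overline\Omega$ annihilating this space satisfies $\nu=\fl\nu=0$ in $W$, so it vanishes by (F1). To pass from approximate to exact solutions we need two lemmas.

\begin{lem}\label{lem:stab}
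Let $L^k$ be an approximation of $L$, and let $Q$ be as in Lemma \ref{lem:solve}. Assume that $\|w\|\leq C\|(L^k+Q)w\|$ for all $w\in\D$ and all large $k$. If $w_k\in\D$ and $r_k=(L^k+Q)w_k$ is negligible, then $\|w_k\|\to0$.
\end{lem}

\begin{proof}
Put $\lambda=\|c\|+1$ and let $z_k\in\D$ solve $(L^k+\lambda)z_k=r_k$. With $\psi_k$ from Proposition \ref{prop:barrier} we have $(L^k+\lambda)(\psi_k+\eps_k)\geq|r_k|$. The maximum principle gives $\|z_k\|\leq2\eps_k$. Hence $(L^k+Q)(w_k-z_k)=(\lambda-Q)z_k$ tends to zero uniformly, and so does $w_k-z_k$.
\end{proof}

The second lemma removes possible eigenvalues by feeding the solution back into the exterior datum.

\begin{lem}\label{lem:feedback}
There is a continuous finite rank operator $S:L^2(\Omega)\to C_c^\infty(W)$ such that every approximation of $L$ satisfies $\|w\|\leq\|(L^k+KS)w\|$ for all $w\in\D$ and all $k$.
\end{lem}

\begin{proof}
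Let $J=J_\mu$ with $\mu=\|c\|+2$. The functions $J*w$ with $w\in\D$, $\|w\|\leq1$, are equicontinuous. So there are a finite partition of unity $\chi_i$ on $\overline\Omega$ and points $x_i$ such that $\|J*w-\sum_i(J*w)(x_i)\chi_i\|\leq\frac12\|w\|$. Put $Sw=\sum_i(J*w)(x_i)f_i$, where $f_i\in C_c^\infty(W)$ and $Kf_i$ is close to $\chi_i$, as \eqref{eq:dense} allows. Then $\|J*w-KSw\|\leq\|w\|$. By Lemma \ref{lem:J}(a),
\[
2\|w\|\leq\|L^kw+J*w\|\leq\|(L^k+KS)w\|+\|w\| .\qedhere
\]
\end{proof}

The following statement includes Theorem \ref{thm:runge}.

\begin{prop}\label{prop:runge}
Let $\phi\in C_c^\infty(\Omega)$. There are $f_j\in C_c^\infty(W)$ and solutions $u_j$ with exterior data $f_j$ such that
\begin{equation}\label{eq:runge}
Kf_j-L\phi\ \text{ is negligible},\qquad\|u_j-\phi\|\to0 .
\end{equation}
If \eqref{eq:eig} holds, the $f_j$ can be chosen so that \eqref{eq:runge} holds for every choice of the solutions $u_j$.
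\end{prop}

\begin{proof}
The function $L\phi$ is bounded, and it is continuous on $\overline\Omega$ if $s<\frac12$. By \eqref{eq:dense} there are $g_j\in C_c^\infty(W)$ such that $Kg_j-L\phi$ is negligible.

Assume first \eqref{eq:eig}, and let $u_j$ be any solutions with data $f_j=g_j$. With $L^j$ and $w_j$ from Lemma \ref{lem:diag}, the sequence $L^j(w_j-\phi)$ is negligible. Lemmas \ref{lem:eig} and \ref{lem:stab} give $\|w_j-\phi\|\to0$, and hence $\|u_j-\phi\|\to0$.

In general, fix an approximation $L^k$. By Lemmas \ref{lem:solve} and \ref{lem:feedback} there are $v_{j,k}\in\D$, bounded for fixed $j$, with
\[
(L^k+KS)v_{j,k}=Kg_j+KS\phi .
\]
Let $v_j$ be a weak-$*$ limit point as $k\to\infty$, and put $f_j=g_j+S(\phi-v_j)$. Along the corresponding subsequence, $L^kv_{j,k}-Kf_j=KS(v_j-v_{j,k})\to0$ uniformly. So $u_j=f_j+v_j$ is a solution.

Choose $k(j)\to\infty$ with $\|v_j-\phi\|\leq\|v_{j,k(j)}-\phi\|+1/j$. The sequence
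\[
(L^{k(j)}+KS)(v_{j,k(j)}-\phi)=Kg_j-L^{k(j)}\phi
\]
is negligible, so $\|v_j-\phi\|\to0$ by Lemma \ref{lem:stab}. This also gives $\|Kf_j-Kg_j\|\to0$, which completes the proof.
\end{proof}

\section{Global uniqueness}\label{sec:unique}

Proposition \ref{prop:runge} says nothing about gradients. This is unavoidable, because all solutions constructed in Section \ref{sec:counter} satisfy $\p_1u=0$ on $E$. We therefore cannot pass to the limit in an Alessandrini identity, and we use the following lemma instead.

\begin{lem}\label{lem:closed}
Let $L^k$ be an approximation of $L_{b,c}$, let $w_k\in\D$ with $\|w_k\|\to0$, and let $g\in L^\infty(\Omega)$. If $L^kw_k-g$ is negligible, then $g=0$.
\end{lem}

\begin{proof}
Put $g_k=(\fl+b^k\cdot\nabla)w_k$, so that $g_k-g$ is negligible. By symmetry it suffices to prove $g\leq0$.

\emph{Step 1: A touching argument.} Let $z_j\in C(\R^n)$ be smooth in a ball $B$ and tend to zero uniformly in $\R^n$. Suppose that $(\fl+a_j\cdot\nabla)z_j\geq\theta$ in $B$, with a constant $\theta$ and uniformly bounded $a_j$. We claim that $\theta\leq0$. Fix $0\leq\eta\in C_c^\infty(B)$, $\eta\not\equiv0$, and $\eps>0$. For large $j$ the function $z_j-\eps\eta$ attains its global minimum in $B$. Evaluating the operator there gives $\theta\leq C\eps$, and the claim follows.

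If $s<\frac12$, then $g_k\to g$ uniformly and $g$ is continuous. Applying the claim in small balls gives $g\leq0$.

\emph{Step 2: Blow-up for $s\geq\frac12$.} Let $x_0\in\Omega$ be a Lebesgue point of $g$, and let $t_j\downarrow0$. Choose $k_j$ so large that $t_j^{-2s}\|w_{k_j}\|+t_j^{-n}\|g_{k_j}-g\|_{L^1}\to0$. Set
\[
\widetilde w_j(y)=t_j^{-2s}w_{k_j}(x_0+t_jy),\qquad a_j(y)=t_j^{2s-1}b^{k_j}(x_0+t_jy).
\]
Then $\widetilde w_j\to0$ uniformly, and the $a_j$ are uniformly bounded because $s\geq\frac12$. Moreover
\[
(\fl+a_j\cdot\nabla)\widetilde w_j=g(x_0)+r_j\quad\text{in }B_1,
\]
where $r_j$ is smooth and negligible in $B_1$. Let $\psi_j$ be the barriers of Proposition \ref{prop:barrier}. Step 1 applies to $z_j=\widetilde w_j+\psi_j$ with any $\theta<g(x_0)$. Hence $g(x_0)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Proposition \ref{prop:classical}(a), assumption (c) implies (b). So we assume (a) or (b). Write $L_i=L_{b_i,c_i}$ and fix $\phi\in C_c^\infty(\Omega)$.

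\emph{Step 1: Common solutions.} As in \cite{GRSU20}, the exterior measurement determines the solution. Indeed, if $u_1,u_2$ solve the two problems with the same $f$ and $\fl u_1=\fl u_2$ in $W_2$, then $u_1=u_2$ by (F1). We apply Proposition \ref{prop:runge} to $L_1$ and $W_1$, using its first assertion in case (a) and its second in case (b). This gives functions $u_j$ which solve \emph{both} problems with data $f_j$, such that $Kf_j-L_1\phi$ is negligible and $\|u_j-\phi\|\to0$.

\emph{Step 2: Recovery of the coefficients.} Apply Lemma \ref{lem:diag} to the $u_j$ as solutions of the second problem. We obtain an approximation $L_2^j$ of $L_2$ and $w_j\in\D$ such that $\|w_j-\phi\|\to0$ and
\[
L_2^j(w_j-\phi)-(L_1-L_2)\phi=(L_2^jw_j-Kf_j)+(Kf_j-L_1\phi)+(L_2-L_2^j)\phi
\]
is negligible. By Lemma \ref{lem:closed},
\[
(b_1-b_2)\cdot\nabla\phi+(c_1-c_2)\phi=0\quad\text{a.e. in }\Omega .
\]
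We conclude as in \cite{CLR20}. Taking $\phi=1$ on a given ball $B\Subset\Omega$ gives $c_1=c_2$ in $B$. Taking $\phi=x_i$ on $B$, for $i=1,\dots,n$, then gives $b_1=b_2$ in $B$.
\end{proof}

\section{Non-uniqueness in the supercritical case}\label{sec:counter}

Let $n\geq2$ and $s<\frac12$. If $\fl v+\beta\p_1v$ is smooth, then so is $\fl p+\p_1(\beta p)$, where $p=\p_1v$. The latter operator has a comparison principle. We construct $\beta$ together with a supersolution $P\geq0$ which vanishes on a large set $E$, and this forces $\p_1v=0$ on $E$ for all solutions at once. The construction proceeds by oscillating corrections, in the spirit of Bourgain-Wolff \cite{BW90} and Beliaev-Havin \cite{BH01}.

\subsection{Auxiliary results}
Let $T=-\p_1(-\Delta)^{-s}$ be the Fourier multiplier with symbol $t(\xi)=-i\xi_1|\xi|^{-2s}$, acting on test functions or on periodic functions. Then $\fl T\nu+\p_1\nu=0$.

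\begin{lem}\label{lem:block}
Let $0<\theta<\frac18$. There are $\sigma\in C^\infty(\T^n)$ and a finite union of closed boxes $Z\subset\T^n$ with $|Z|=(1-\theta)^2$, such that $\tau=T\sigma$ satisfies
\[
\tau\geq-\tfrac34\ \text{ on }\T^n,\qquad\tau\leq-\tfrac12\ \text{ on }Z .
\]
For each $j$ there is $C_j$, independent of $\theta$, with
$\|\sigma\|_{C^j}+\|\tau\|_{C^j}+\dist(\supp\sigma,Z)^{-1}\leq\theta^{-C_j}$.
\end{lem}

\begin{proof}
Fix $0\leq\omega_0\in C_c^\infty((-\frac14,\frac14))$ with integral one, and let $\omega$ be the $1$-periodization of $\theta^{-1}\omega_0(\cdot/\theta)$. Let $\Sigma=\Sigma(y_1)$ be the periodic function of mean zero with $T\Sigma=\frac23(\omega-1)$. For $N\in\mathbb N$ put
\[
\sigma(y)=\Sigma(y_1)\,\omega(Ny_2),\qquad Z=\{y:\ \dist(y_1,\Z)\geq\tfrac\theta2,\ \dist(Ny_2,\Z)\geq\tfrac\theta2\}.
\]
The frequencies of $\sigma-\Sigma$ have second component of size at least $N$. Therefore
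\[
\big|\tau(y)-\tfrac23(\omega(y_1)-1)\big|\leq CN^{-2s}\sum_{i}|i\,\widehat\Sigma(i)|\sum_l|\widehat\omega(l)|\leq N^{-2s}\theta^{-C}.
\]
Take the least $N$ for which the last expression is at most $\frac1{12}$. This gives both inequalities for $\tau$. The remaining bounds hold because $N$ is at most a power of $1/\theta$ and $\dist(\supp\sigma,Z)\geq\theta/(4N)$.
\end{proof}

\begin{lem}\label{lem:twoscale}
Let $a\in C_c^\infty(\R^n)$, $\sigma\in C^\infty(\T^n)$ and $\tau=T\sigma$. For every $j\geq0$, as $\rho\to0$,
\[
\big\|\nabla^j\big[T(\rho^{1-2s}a\,\sigma(\cdot/\rho))-a\,\tau(\cdot/\rho)\big]\big\|_{L^\infty(\R^n)}=O(\rho^{1-2s-j}).
\]
\end{lem}

\begin{proof}
The Fourier transform of the expression in square brackets is
\[
\rho^{1-2s}\sum_{l\in\Z^n}\widehat\sigma(l)\,\big(t(\xi)-t(2\pi l/\rho)\big)\,\widehat a(\xi-2\pi l/\rho).
\]
The symbol $t$ is homogeneous of degree $1-2s\in(0,1)$, so $|t(\xi)-t(\xi')|\leq C|\xi-\xi'|^{1-2s}$. Multiplying by $|\xi|^j$ and integrating gives the claim.
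\end{proof}

\subsection{Construction of the drift}
Choose open sets $U\Subset U'\Subset\Omega$ with $|\Omega\setminus U|<\eps/2$, and $0\leq\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ near $\overline{U'}$. Let $\theta_k=\theta_0k^{-2}$, with $\theta_0<\frac18$ so small that $|U|\prod_{k\geq1}(1-4\theta_k)>|\Omega|-\eps$. Let $\sigma_k,\tau_k,Z_k$ be given by Lemma \ref{lem:block} for $\theta=\theta_k$, and extend them periodically to $\R^n$. We write $X\preceq Y$ if $X\leq Ck^CY$ with $C$ independent of $k$.

We start with $E_0=\overline U$ and $P_0=1+(-\Delta)^{-s}\zeta\geq1$. Suppose that we have a compact set $E_{k-1}$ and a function $P_{k-1}$, bounded with all its derivatives, with $\inf P_{k-1}>0$. Choose a finite union of closed cubes $F_k\subset\inte E_{k-1}$ with $|F_k|\geq(1-\theta_k)|\inte E_{k-1}|$. Choose $\eta_k\in C_c^\infty(\inte E_{k-1})$ with $0\leq\eta_k\leq1$ and $\eta_k=1$ on $F_k$. For $\rho_k>0$ set
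\begin{gather*}
\nu_k=\rho_k^{1-2s}\eta_kP_{k-1}\,\sigma_k(\cdot/\rho_k),\qquad E_k=F_k\cap\rho_kZ_k,\\
P_k=P_{k-1}+T\nu_k=:P_{k-1}\big(1+\eta_k\tau_k(\cdot/\rho_k)+R_k\big).
\end{gather*}
Let $r_k=\frac12\rho_k\dist(\supp\sigma_k,Z_k)$, so that $2r_k\leq\rho_k\preceq r_k$. Let $G_k$ be the closed $r_k$-neighbourhood of $\supp\nu_k$, and let $D_k=\min\{1,\dist(\supp\eta_k,\R^n\setminus E_{k-1})\}$. With $\ell$ from Lemma \ref{lem:interior}, we take $\rho_k$ so small that:
\begin{itemize}
\item[(i)] $|\inte E_k|\geq(1-4\theta_k)|\inte E_{k-1}|$;
\item[(ii)] $(\rho_k/D_k)^{2s}\leq2^{-k}$ and $16\rho_k^{1-2s}\max|\sigma_k|\leq2^{-k}\eps$;
\item[(iii)] $|\nabla^jR_k|\leq2^{-k-3}\rho_k^{-j}$ and $|\nabla^j\eta_k|\leq\rho_k^{-j}$ in $\R^n$ for $0\leq j\leq\ell+1$;
\item[(iv)] $\|(T\nu_k)/P_{i-1}\|_{C^{\ell+1}(G_i)}\leq2^{-k}$ for $1\leq i<k$.
\end{itemize}
Note that (ii) implies $\rho_k\leq2^{-k}$ and $G_k\subset E_{k-1}\setminus E_k$. Condition (i) can be met because $|\inte E_k|\to(1-\theta_k)^2|F_k|$ as $\rho_k\to0$, and (iii) by Lemma \ref{lem:twoscale}. For (iv), we use that $\nu_k\to0$ uniformly, that $\nu_k$ is supported in $E_i$ and hence away from $G_i$, and that the kernel of $T$ is smooth away from the origin.

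Let $E=\bigcap_kE_k$. By (i), $|\Omega\setminus E|<\eps$. Lemma \ref{lem:block} and (iii) give
\begin{equation}\label{eq:P}
P_k\geq\tfrac18P_{k-1}\ \text{ in }\R^n,\qquad P_k\leq\tfrac23P_{k-1}\ \text{ on }E_k,\qquad P_j\geq\tfrac12P_k\ \text{ outside }E_k\ \text{ for }j\geq k .
\end{equation}
They also give
\[
|P_k-P_{k-1}|\leq(2/3)^{k-1}\max|\tau_k|\,\sup P_0+2^{-k-3}\sup P_{k-1}.
\]
As $\max|\tau_k|\preceq1$, the $P_k$ are uniformly bounded and $|P_k-P_{k-1}|\preceq(2/3)^k$. So $P_k$ converges uniformly to a continuous function $P$ with
\begin{equation}\label{eq:Plim}
P\preceq(2/3)^k\ \text{ on }E_{k-1},\qquad P=0\ \text{ on }E,\qquad P>0\ \text{ outside }E .
\end{equation}
The $\nu_k$ have disjoint supports, and $\nu=\sum_k\nu_k$ is a locally finite sum outside $E$. Hence $\nu$ and $P=P_0+T\nu$ are smooth outside $E$. We define
\[
\beta^k=\frac{\nu_1+\dots+\nu_k}{P_k}\in C_c^\infty(\Omega),\qquad \beta=\frac\nu P\ \text{ outside }E,\qquad\beta=0\ \text{ on }E .
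\]
By construction,
\begin{equation}\label{eq:super}
\fl P_k+\p_1(\beta^kP_k)=\zeta .
\end{equation}

On $\supp\nu_i$ we have $P_k\geq P_{i-1}/16$ for $k\geq i$, by \eqref{eq:P}. So (ii) gives $|\beta^k|\leq2^{-i}\eps$ there. It follows that $\beta^k\to\beta$ uniformly and $|\beta|\leq\eps$. On $G_k$,
\[
\beta=\frac{\rho_k^{1-2s}\eta_k\,\sigma_k(\cdot/\rho_k)}{1+\eta_k\tau_k(\cdot/\rho_k)+R_k+\sum_{i>k}(T\nu_i)/P_{k-1}},
\]
and the denominator is at least $\frac1{16}$. By (iii) and (iv),
\begin{equation}\label{eq:beta}
|\nabla^j\beta|\preceq\rho_k^{1-2s-j}\quad\text{on }G_k,\qquad0\leq j\leq\ell+1 .
\end{equation}
In particular $\|\nu_k/P\|_{C^\alpha}\preceq\rho_k^{1-2s-\alpha}$. This is summable for $\alpha<1-2s$, so $\beta\in C^\alpha_c(\Omega)$.

\subsection{Proof of Theorem \ref{thm:counter}}
Fix $f\in C_c^\infty(\Omega_e)$. Constants may now depend on $f$.

\emph{Step 1: The bound for $\p_1v$.} Let $v_k\in\D$ solve $\fl v_k+\beta^k\p_1v_k=Kf$. By \eqref{eq:mp} the $v_k$ are uniformly bounded. The function $p_k=\p_1(\zeta v_k)\in C_c^\infty(\Omega)$ satisfies
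\begin{equation}\label{eq:p}
\fl p_k+\p_1(\beta^kp_k)=q_k:=\p_1Kf-\p_1\fl((1-\zeta)v_k)\quad\text{in }U'.
\end{equation}
The $q_k$ are uniformly bounded in $U'$, and so is each of their derivatives.

Let $A_k=\max|p_k|/P_k$, attained at a point $x$. Outside $U'$ we have $P_k\geq\frac12$. There also $|p_k|\leq C$, by Lemma \ref{lem:interior}, because $\beta^k$ vanishes outside $\overline U$. So $A_k\leq C$ if $x\notin U'$. Let $x\in U'$, with $p_k(x)\geq0$, say. Then $\Theta=A_kP_k-p_k$ is nonnegative and vanishes at $x$. Hence $\fl\Theta(x)\leq0$ and $\p_1(\beta^k\Theta)(x)=0$. By \eqref{eq:super} and \eqref{eq:p}, this means $A_k\leq q_k(x)$. In both cases we obtain $|p_k|\leq CP_k$ in $\R^n$.

Thus $\fl v_k=Kf-\beta^kp_k$ is uniformly bounded in $\Omega$. By (F2), a subsequence of $v_k$ converges uniformly to some $v\in C(\R^n)$. The distribution $p=\p_1(\zeta v)$ is a bounded function, and
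\begin{equation}\label{eq:limit}
|p|\leq CP,\qquad\fl v+\beta p=Kf\ \text{ in }\Omega .
\end{equation}
By Lemma \ref{lem:interior}, $v$ is smooth in $\Omega\setminus E$. Equation \eqref{eq:p} passes to the limit, with a smooth right hand side $q$.

\emph{Step 2: $v\in C^1(\Omega)$.} Let $x\in\supp\nu_k$ and $w(y)=(1_{E_{k-1}}p)(x+r_ky)$. By \eqref{eq:Plim} and \eqref{eq:limit}, $|w|\preceq(2/3)^k$ in $\R^n$. In $B_1$ we have
\[
\fl w+r_k^{2s-1}\beta\,\p_1w+r_k^{2s}(\p_1\beta)w=r_k^{2s}\big(q-\fl(1_{\R^n\setminus E_{k-1}}p)\big),
\]
where the coefficients and the right hand side are evaluated at $x+r_ky$. By \eqref{eq:beta}, the coefficients have $C^\ell(B_1)$ norms $\preceq1$. The right hand side has $C^\ell(B_1)$ norm at most $C(r_k/D_k)^{2s}\leq C2^{-k}$. Lemma \ref{lem:interior} gives $|\nabla p(x)|\preceq(2/3)^k\rho_k^{-1}$.

Consequently $g_k=\nu_kp/P\in C_c^\infty(\Omega)$ satisfies
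\[
\|g_k\|\preceq(2/3)^k\rho_k^{1-2s},\qquad\|\nabla g_k\|\preceq(2/3)^k\rho_k^{-2s}.
\]
The kernel of $\nabla(-\Delta)^{-s}$ is odd and homogeneous of degree $2s-n-1$. Splitting it at $|z|=\rho_k$, we find
\[
\sup_{\R^n}|\nabla(-\Delta)^{-s}g_k|\leq C\big(\rho_k^{2s}\|\nabla g_k\|+\rho_k^{2s-1}\|g_k\|\big)\preceq(2/3)^k .
\]
Since $\beta p=\sum_kg_k$, it follows that $(-\Delta)^{-s}(\beta p)\in C^1(\R^n)$. The function $v+(-\Delta)^{-s}(\beta p)$ is smooth in $\Omega$, by \eqref{eq:limit} and Lemma \ref{lem:interior}. Hence $v\in C^1(\Omega)$.

\emph{Step 3: Conclusion.} By \eqref{eq:Plim} and \eqref{eq:limit}, $\p_1v=0$ on $E$. So $b_\gamma\cdot\nabla v=\beta\p_1v$, and $u=f+v$ is a classical solution for every $\gamma$.

To prove uniqueness, let $w$ be the difference of two classical solutions for $b_\gamma$, and suppose that $\max w>0$. Along a sequence $\delta\to0$, the mollifications $w_\delta$ attain their maxima at points $x_\delta$ which converge to a maximum point $x_0\in\Omega$ of $w$. The numbers $\fl w_\delta(x_\delta)$ are bounded below by a positive constant, since the $w_\delta$ vanish outside a fixed ball. They are also averages of $-b_\gamma\cdot\nabla w$ near $x_\delta$, so they tend to zero because $\nabla w(x_0)=0$. This contradiction shows that $w\leq0$, and likewise $w\geq0$. \qed

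\appendix

\section{Comparison with classical solutions}

We prove Proposition \ref{prop:classical}, starting with a boundary estimate.

\begin{lem}\label{lem:bdry}
Let $(b,c)$ be admissible with $|b|\leq Cd^{1-2s}$, and let $L^k$ be an approximation of $L_{b,c}$. Let $v_k\in\D$ with $\|v_k\|+\|L^kv_k\|\leq C$. There are $A>0$ and $\kappa\in(0,s)$ such that, for each $\delta>0$, we have $|v_k|\leq A(d+\delta)^\kappa$ for all large $k$. If $s\geq\frac12$, then $|v_k|\leq Ad^\kappa$ for all $k$.
\end{lem}

\begin{proof}
Let $\varrho\in C^\infty(\Omega)$ be a regularized distance, so that $\varrho$ is comparable to $d$ and $|\nabla^j\varrho|\leq Cd^{1-j}$. Put $\Psi=(\varrho+\delta)^\kappa1_\Omega$. For $x\in\Omega$ we have $|\nabla^2\Psi|\leq C\kappa\Psi(x)d(x)^{-2}$ in $B_{d(x)/2}(x)$, and $\Psi(y)\leq\Psi(x)(C+C|x-y|/d(x))^\kappa$ for all $y$. Together with \eqref{eq:kill}, this gives
\[
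\fl\Psi\geq(a_0-C\kappa)\Psi d^{-2s}\quad\text{in }\Omega,
\]
with $C$ independent of $\delta$ and of $\kappa\in(0,s)$.

Moreover, $|b^k\cdot\nabla\Psi|\leq C\kappa\Psi|b^k|/(d+\delta)$. If $s\geq\frac12$, this is at most $C\kappa\Psi d^{-2s}$ for all $k$. If $s<\frac12$, the same bound holds for $k\geq k(\delta)$, because $|b|\leq Cd^{1-2s}$ and $d^{2s}|b^k-b|\to0$ uniformly. For small $\kappa$, therefore, $(\fl+b^k\cdot\nabla)\Psi$ is bounded below by a positive constant independent of $\delta$. The maximum principle gives $|v_k|\leq C\Psi$. If $s\geq\frac12$, we may let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:classical}]
\emph{Step 1: Classical solutions are solutions.} Let $f+v$ be a classical solution, and let $L^k$ be \emph{any} approximation. Let $\widetilde v_k$ be the mollification of $v$ at scale $1/k$. With $\lambda=\|c\|+1$, let $v_k\in\D$ solve
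\[
(L^k+\lambda)v_k=Kf+\lambda\widetilde v_k .
\]
The $v_k$ are bounded by \eqref{eq:mp}. Given $\eps>0$, Lemma \ref{lem:bdry} yields a smooth open set $U\Subset\Omega$ such that $|v_k-\widetilde v_k|\leq\eps$ outside $U$ for large $k$. In $U$, the sequence
\[
(L^k+\lambda)(v_k-\widetilde v_k)=Kf-L^k\widetilde v_k
\]
is negligible, because $\fl\widetilde v_k$ is the mollification of $Kf-b\cdot\nabla v-cv$ and $\widetilde v_k\to v$ in $C^1(\overline U)$. Comparison with $\eps+\eps_k+\psi_k$, from Proposition \ref{prop:barrier}, gives $\limsup\|v_k-\widetilde v_k\|\leq\eps$. Hence $v_k\to v$ and $L^kv_k\to Kf$ uniformly.

\emph{Step 2: The eigenvalue condition.} Assume that classical solutions exist for all $f\in C_c^\infty(W)$. Let $w$ be a solution with zero exterior datum, defined by $L^k$ and $w_k$. Let $S$ be as in Lemma \ref{lem:feedback}, and let $F$ be its range. After passing to a subsequence, the maps $S(L^k+KS)^{-1}K$ converge on the finite dimensional space $F$ to a linear map $B$.

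If $f\in F$, $v_k\wto v$ and $\|L^kv_k-Kf\|\to0$, then
\[
\|v_k-(L^k+KS)^{-1}K(f+Sv)\|\to0,\qquad\text{and so}\qquad(I-B)(f+Sv)=f .
\]
By Step 1, such $v_k$ exist for every $f\in F$. Thus $I-B$ is surjective, and hence injective. Applying the last display to $w_k$, we get $Sw=0$ and then $\|w_k\|\to0$. This proves (a).

\emph{Step 3: Regularity for $s>\frac12$.} Let $v_k$ be as in Definition \ref{defi:sol}. By Lemma \ref{lem:bdry}, $|v_k|\leq Ad^\kappa$. Put $N_k=\sup_\Omega d^{1-\kappa}|\nabla v_k|$ and fix $1<\alpha<2s$. For $x\in\Omega$ we apply (F3) to
\[
V(y)=d(x)^{-\kappa}v_k(x+d(x)y/4),\qquad\text{which satisfies }|V(y)|\leq C(1+|y|)^\kappa .
\]
For fixed $k$ the function $\fl v_k$ is bounded in $\Omega$, so (F3) shows that $N_k<\infty$. The equation gives $|\fl V|\leq C(1+N_k)$ in $B_2$, with $C$ independent of $k$ and $x$. Hence $\|V\|_{C^\alpha(B_{1/2})}\leq C(1+N_k)$. By interpolation, $N_k\leq C(1+N_k)^{1/\alpha}$, so the $N_k$ are bounded.

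It follows that $v_k\to v$ uniformly in $\R^n$ and in $C^1_{loc}(\Omega)$. Therefore $f+v$ is a classical solution. Finally, $v_k\in\widetilde H^s(\Omega)$ by Lemma \ref{lem:solve} and \eqref{eq:mp}, and
\[
\|(-\Delta)^{s/2}v_k\|_{L^2(\R^n)}^2=\int_\Omega v_k\fl v_k\,dx\leq C\int_\Omega d^{\kappa-1}dx<\infty .
\]
Thus $v\in H^s(\R^n)$, which proves (b).
\end{proof}

\begin{thebibliography}{CMRU22}

\bibitem[BH01]{BH01} D. Beliaev and V. Havin, \emph{On the uncertainty principle for M. Riesz potentials}, Ark. Mat. 39 (2001).

\bibitem[BR95]{BR95} V. Bogachev and M. R\"ockner, \emph{Regularity of invariant measures on finite and infinite dimensional spaces and applications}, J. Funct. Anal. 133 (1995).

\bibitem[BW90]{BW90} J. Bourgain and T. Wolff, \emph{A remark on gradients of harmonic functions in dimension $\geq3$}, Colloq. Math. 60/61 (1990).

\bibitem[CC25]{CC25} T. Cai and X. Chen, \emph{Inverse problem for fractional Schr\"odinger equations with drift on closed Riemannian manifolds}, arXiv:2508.16879.

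\bibitem[CLR20]{CLR20} M. Ceki\'c, Y.-H. Lin and A. R\"uland, \emph{The Calder\'on problem for the fractional Schr\"odinger equation with drift}, Calc. Var. Partial Differential Equations 59 (2020), arXiv:1810.04211.

\bibitem[CEF93]{CEF93} M. C. Cerutti, L. Escauriaza and E. Fabes, \emph{Uniqueness in the Dirichlet problem for some elliptic operators with discontinuous coefficients}, Ann. Mat. Pura Appl. 163 (1993).

\bibitem[CMP20]{CMP20} P.-E. Chaudru de Raynal, S. Menozzi and E. Priola, \emph{Weak well-posedness of multidimensional stable driven SDEs in the critical case}, arXiv:2001.04211.

\bibitem[CMRU22]{CMRU22} G. Covi, K. M\"onkk\"onen, J. Railo and G. Uhlmann, \emph{The higher order fractional Calder\'on problem for linear local operators: uniqueness}, Adv. Math. 399 (2022), arXiv:2008.10227.

\bibitem[DSV17]{DSV17} S. Dipierro, O. Savin and E. Valdinoci, \emph{All functions are locally $s$-harmonic up to a small error}, J. Eur. Math. Soc. 19 (2017).

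\bibitem[EP16]{EP16} C. Epstein and C. Pop, \emph{Regularity for the supercritical fractional Laplacian with drift}, J. Geom. Anal. 26 (2016).

\bibitem[FR24]{FR24} X. Fern\'andez-Real and X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Birkh\"auser, 2024.

\bibitem[GRSU20]{GRSU20} T. Ghosh, A. R\"uland, M. Salo and G. Uhlmann, \emph{Uniqueness and reconstruction for the fractional Calder\'on problem with a single measurement}, J. Funct. Anal. 279 (2020).

\bibitem[GSU20]{GSU20} T. Ghosh, M. Salo and G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020).

\bibitem[HL26]{HL26} B. Harrach and Y.-H. Lin, \emph{The Calder\'on problem for the fractional Schr\"odinger equation at a single point}, arXiv:2610.36253.

\bibitem[KP01]{KP01} C. Kenig and J. Pipher, \emph{The Dirichlet problem for elliptic equations with drift terms}, Publ. Mat. 45 (2001).

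\bibitem[LZLH18]{LZLH18} Y. Lian, K. Zhang, D. Li and G. Hong, \emph{Boundary H\"older regularity for elliptic equations}, arXiv:1804.01299.

\bibitem[LWFR26]{LWFR26} Y.-L. Liu, J. Wen, J.-L. Fu and X.-J. Ren, \emph{Simultaneous inversion of drift and potential in the fractional magnetic Schr\"odinger equation}, arXiv:2611.34189.

\bibitem[NSU95]{NSU95} G. Nakamura, Z. Sun and G. Uhlmann, \emph{Global identifiability for an inverse problem for the Schr\"odinger equation in a magnetic field}, Math. Ann. 303 (1995).

\bibitem[ROS14]{ROS14} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014).

\bibitem[RS20]{RS20} A. R\"uland and M. Salo, \emph{The fractional Calder\'on problem: low regularity and stability}, Nonlinear Anal. 193 (2020).

\bibitem[Sil06]{Sil06} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. 55 (2006).

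\bibitem[TTW74]{TTW74} H. Tanaka, M. Tsuchiya and S. Watanabe, \emph{Perturbation of drift-type for L\'evy processes}, J. Math. Kyoto Univ. 14 (1974).

\bibitem[WLF26]{WLF26} J. Wen, Y.-L. Liu and J.-L. Fu, \emph{The Calder\'on problem for the multi-fractional Laplacian Schr\"odinger equation with drift terms}, arXiv:2610.34077.

\bibitem[ZZ18]{ZZ18} X. Zhang and G. Zhao, \emph{Dirichlet problem for supercritical nonlocal operators}, arXiv:1809.05712.

\end{thebibliography}

\end{document}
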